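\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\re{\mathbb{R}}
\def\pd{\partial}
\def\ep{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}

\title[Partial regularity for the LMCF]{Partial regularity for the Lagrangian mean curvature flow past singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every continuous viscosity solution of the potential equation of Lagrangian mean curvature flow in $\mathbb C^2$ is smooth outside a closed set of measure zero. No convexity, smallness, or phase condition is assumed. The same holds in $\mathbb C^3$ when $|\Theta|\le\frac\pi2$, which covers almost calibrated flows and the critical endpoints, and in all dimensions when $\Theta\ge(n-2)\frac\pi2$. In each case we show that the Hessian is a measure and estimate its mass. We also show that in every dimension solutions are locally Lipschitz and their phase stays away from $\pm n\frac\pi2$. Shrinkers whose gradient jumps across a hypersurface show that the singular set can be nonempty and that the Hessian need not be a function.
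\end{abstract}

\maketitle

\section{Introduction}

A function $u(x,t)$ solves the \textit{potential equation of Lagrangian mean curvature flow} (LMCF) when
\begin{equation}\label{flow}
u_t=F(D^2u):=\sum_{i=1}^n\arctan\lambda_i ,
\end{equation}
where $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of the spatial Hessian. For a smooth solution, $\Theta=u_t$ is the Lagrangian phase of the graph $L_t=(x,Du(x,t))\subset\mathbb C^n$. The mean curvature of $L_t$ equals $J\nabla_g\Theta$ by Harvey--Lawson \cite{HL}, and \eqref{flow} says that $L_t$ moves by mean curvature. The flow is \textit{almost calibrated} if $|\Theta|<\frac\pi2$. The values $\pm(n-2)\frac\pi2$ are the \textit{critical} phases: the level sets of $F$ are convex at and beyond them, and not between them \cite{Y06}.

Self-similar solutions of \eqref{flow} come from elliptic equations. If $U(x)$ satisfies
\begin{equation}\label{shr}
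F(D^2U)=s_1+s_2(x\cdot DU-2U),
\end{equation}
then $u=\rho^2U(x/\rho)+s_1t$ with $\rho=\sqrt{1-2s_2t}$ is a \textit{shrinker} or an \textit{expander}. If
\begin{equation}\label{tran}
F(D^2U)=\gamma_1+\gamma_2\cdot x+\gamma_3\cdot DU,
\end{equation}
then $u=U(x+t\gamma_3)+t(\gamma_1+\gamma_2\cdot x)+\frac{t^2}2\gamma_2\cdot\gamma_3$ is a \textit{translator}.

Chen--Pang \cite{CP} proved that every continuous function on $\re^n$ is the initial value of a unique continuous viscosity solution of \eqref{flow}, defined for all $t>0$. The potential therefore has a canonical continuation past any singularity. The question studied here is to what extent this continuation is still a smooth mean curvature flow.

\subsection*{Notation} The following conventions are used throughout.
\begin{itemize}
\item[I.] $B_r\subset\re^n$ is the ball of radius $r$ about $0$, and $Q_r=B_r\times(-r^2,r^2)$. The operators $D$, $D^2$, $\Delta$ act on $x$ only.
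\item[II.] A \textit{solution} is a continuous viscosity solution. Since $|F|<n\frac\pi2$, a solution of \eqref{flow} is locally Lipschitz in $t$. Its \textit{phase} is $\Theta:=u_t\in L^\infty$, and inequalities for $\Theta$ are meant almost everywhere.
\item[III.] For a symmetric matrix $A$, we write $|A|$ for the Frobenius norm, $\|A\|$ for the operator norm, and $\sigma_2(A)=\frac12((\tr A)^2-|A|^2)$. The total variation of a measure $\mu$ is $|\mu|$.
\end{itemize}
\medskip

We now state the results.

\begin{theorem}[Partial Regularity]\label{main}
Let $u$ be a solution of \eqref{flow} in an open set $\Omega\subset\re^n\times\re$. Assume one of the following:
\begin{itemize}
\item[(i)] $n=2$;
\item[(ii)] $n=3$ and $|\Theta|\le\frac\pi2$;
\item[(iii)] $n\ge3$ and $\Theta\ge(n-2)\frac\pi2$.
\end{itemize}
Then there is a relatively closed set $\Sigma\subset\Omega$ of Lebesgue measure zero such that $u\in C^\infty(\Omega\setminus\Sigma)$. In particular, the gradient graphs form a smooth Lagrangian mean curvature flow over $\Omega\setminus\Sigma$.
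\end{theorem}

Replacing $u$ by $-u$ gives the same result for $\Theta\le-(n-2)\frac\pi2$. The phase conditions are preserved by the flow, so they need only be checked on the initial data.

\begin{corollary}\label{cauchy}
Let $u_0\in C(\re^n)$. Suppose that $n=2$, or that $n=3$ and $|F(D^2u_0)|\le\frac\pi2$, or that $n\ge3$ and $F(D^2u_0)\ge(n-2)\frac\pi2$, where the inequalities hold in the viscosity sense. Then the solution of \eqref{flow} with initial value $u_0$ is smooth outside a relatively closed null subset of $\re^n\times(0,\infty)$.
\end{corollary}

\begin{corollary}\label{solitons}
Every solution of \eqref{shr} or \eqref{tran} is locally Lipschitz. It is smooth outside a relatively closed null set if $n=2$, or if the right-hand side $\Theta$ satisfies {\rm(ii)} or {\rm(iii)}.
\end{corollary}

Theorem \ref{main} rests on the following interior estimate.

\begin{theorem}[Hessian Estimates]\label{hess}
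Let $u$ be a solution of \eqref{flow} in $Q_4$ with $|Du|\le M$, and assume {\rm(i)}, {\rm(ii)}, or {\rm(iii)}. Then $D^2u$ is a measure in $Q_1$, and
\[
|D^2u|(Q_1)\le C(n,M).
\]
If $n=2$, the distribution $\Det D^2u:=\frac12\big(\pd_{ij}(u_iu_j)-\Delta|Du|^2\big)$ is also a measure in $Q_1$, and $|\Det D^2u|(Q_1)\le C(M)$.
\end{theorem}

\begin{remark}
For $n=2$, the area element of $L_t$ is at most $1+|\Delta u|+|\det D^2u|$. So the time integral of the area of the regular part is controlled by the gradient bound alone, whatever the initial area.
\end{remark}

\begin{remark}\label{slice}
In cases (i) and (ii), the estimate cannot be deduced from the phase bound on a single time slice. The functions $k^{-1}\sin kx_1$ have gradient at most $1$ and satisfy $|F(D^2u)|<\frac\pi2$, but their Hessians have unbounded mass.
\end{remark}

The first order estimates hold in all dimensions, with no condition on the phase.

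\begin{theorem}[Gradient and Phase Estimates]\label{grad}
Let $u$ be a solution of \eqref{flow} in $Q_2\subset\re^n\times\re$.
\begin{itemize}
\item[(a)] If $\omega$ is a modulus of continuity of $u$ in $x$, then $|Du|\le C(n,\omega)$ in $Q_1$.
\item[(b)] If $|Du|\le M$ in $Q_2$, then $|\Theta|\le n\frac\pi2-\delta$ in $Q_1$, where $\delta=\delta(n,M)>0$.
\end{itemize}
\end{theorem}

\begin{remark}
In each of the cases (i)--(iii), Section \ref{sec-ex} gives a shrinker whose gradient jumps across a hypersurface. Thus $\Sigma$ can have codimension one, and solutions need not be $C^1$ or $W^{2,1}$ in $x$.
\end{remark}

Smoothness for \eqref{flow} has been obtained under conditions on the Hessian. Smoczyk--Wang \cite{SW} treated convex potentials on flat tori. Chau--Chen--He \cite{CCH} and Chau--Chen--Yuan \cite{CCY} treated entire graphs under slope or convexity conditions, and Nguyen--Yuan \cite{NY} proved interior estimates for classes of flows with bounded Hessian. A priori estimates for smooth self-similar solutions were studied by Bhattacharya--Wall \cite{BW1,BW2} and, at the critical phase, by Bhattacharya--Shankar--Wall--Yepez \cite{BSWY}, whose paper is our starting point. Singularities are unavoidable for general Lagrangian surfaces, as shown by Neves \cite{Ne}. We know of no earlier partial regularity theorem for \eqref{flow} that is free of convexity and slope hypotheses.

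The stationary case is the special Lagrangian equation. At critical and supercritical phases its solutions are smooth, by Warren--Yuan \cite{WY} and Wang--Yuan \cite{WaY}. At subcritical phases there are the $C^{1,\alpha}$ singular solutions of Nadirashvili--Vl\u{a}du\c{t} \cite{NV} and Wang--Yuan \cite{WdY}, and the Lipschitz solutions of Mooney--Savin \cite{MS}. The gradient graphs in \cite{MS} are not minimal. Hence solutions of \eqref{flow} need not be Brakke flows, and the regularity theory of \cite{Br} does not apply to them. Fan \cite{Fan} recently proved geometric regularity for semi-convex solutions under Sobolev hypotheses. Fan--Li--Wang \cite{FLW} showed that the oscillation does not control the gradient when $n\geq3$, so $\omega$ cannot be replaced by the oscillation in Theorem \ref{grad}(a). Li--Wei \cite{LW} obtained a sharp small-height Lipschitz estimate in dimension three.

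\medskip

We outline the proofs. By Savin's small perturbation theorem \cite{Sa}, in the parabolic form due to Y.~Wang \cite{Wa}, a solution is smooth near any point at which it is close enough to a quadratic polynomial. When an Alexandrov type theorem is available, this gives regularity almost everywhere, as in \cite{SY,Fan}. Case (iii) follows that pattern. The substance of Theorem \ref{main} lies in cases (i) and (ii). There the solution has no convexity, the equation is not uniformly parabolic, and we cannot assume that smooth solutions approximate $u$.

We instead approximate $u$ by solutions $w$ of a double obstacle problem for the \textit{heat} equation, with obstacles that squeeze to $u$. The functions $w$ do not solve \eqref{flow} even approximately. They retain one property: $w_t$ lies between $\Delta w$ and $F(D^2w)$. This is enough for
\[
w_t\,\Delta w-a\,\sigma_2(D^2w)
\]
to control $|D^2w|$ pointwise, for a suitable constant $a>0$. This expression is a space-time divergence, which gives Theorem \ref{hess}. The divergence structure of $\sigma_2$ is familiar from Cordes type estimates and from \cite{WY}. The first term handles the matrices of nearly rank one, such as those in Remark \ref{slice}, which $\sigma_2$ does not detect.

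For $n=2$, the pointwise inequality requires the phase to stay away from $\pm\pi$. This is supplied by Theorem \ref{grad}(b). Both parts of Theorem \ref{grad} use the two-point method of Ishii--Lions \cite{IL}, which was also used in \cite{LW}, together with an exact formula for the change of phase between the two points.

\subsection*{Organization} Section \ref{sec-prel} collects known results and proves the two-point phase inequality. Section \ref{sec-grad} contains the gradient and phase estimates, and Section \ref{sec-ex} the singular examples. The Hessian estimates are proved in Section \ref{sec-hess}, and partial regularity in Section \ref{sec-reg}.

\section{Preliminaries}\label{sec-prel}

The operator $F$ is odd and increasing, and
\begin{equation}\label{dF}
DF(A)[E]=\tr\big((I+A^2)^{-1}E\big),\qquad |F(A)-F(A')|\le n\|A-A'\|.
\end{equation}
For $n=3$, taking the real part of $\prod_j(1+\sqrt{-1}\,\lambda_j)$ gives
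\begin{equation}\label{cos}
1-\sigma_2(A)=\sqrt{\det(I+A^2)}\,\cos F(A).
\end{equation}

We call $(\tau,p,A)$ a \textit{superjet} of $u$ at $(x,t)$ if
\[
u(x+z,t+h)\le u(x,t)+\tau h+p\cdot z+\tfrac12\langle Az,z\rangle+o(|z|^2+|h|),
\]
where $h$ takes both signs. \textit{Subjets} are defined by the reverse inequality. A solution of \eqref{flow} satisfies $\tau\le F(A)$ for superjets and $\tau\ge F(A)$ for subjets. The class of solutions is preserved by $u\mapsto-u$, by $u\mapsto r^{-2}u(rx,r^2t)$, by adding affine functions of $x$, and by locally uniform limits.

If $\alpha\le\Theta\le\beta$, then the difference quotients of $u$ in $t$ lie locally in $[\alpha,\beta]$. So $\alpha\le\tau\le\beta$ for every superjet and subjet. It follows that for every fixed $t$,
\begin{equation}\label{slices}
\alpha\le F(D^2u(\cdot,t))\le\beta\quad\text{in the viscosity sense.}
\end{equation}
Indeed, suppose $u(\cdot,t_0)-\varphi$ has a strict local maximum at $x_0$. Then $u-\varphi-j(t-t_0)^2$ has local maxima at points $(x_j,t_j)\to(x_0,t_0)$, and $F(D^2\varphi(x_j))\ge2j(t_j-t_0)\ge\alpha$. The upper bound is symmetric.

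We use three known results.

\begin{lemma}[{\cite[Lemma 2.2]{WaY}}]\label{wy}
If $F(A)\ge(n-2)\frac\pi2$, then the eigenvalues of $A$ satisfy $\lambda_{n-1}\ge|\lambda_n|$ and $\lambda_1+(n-1)\lambda_n\ge0$.
\end{lemma}

The next statement is the theorem on sums \cite[Theorems 3.2 and 8.3]{CIL}. The usual error term in the matrix inequality has been absorbed into $\varrho$ by means of \eqref{dF}.

\begin{lemma}\label{sums}
Let $u$ be a solution of \eqref{flow}, let $\varphi$ be $C^2$, and let $\varrho>0$. In each case below there are symmetric matrices $X,Y$ with $\diag(X,-Y)\le D^2_{(x,y)}\varphi$ at the maximum point, for which the stated inequalities hold.
\begin{itemize}
\item[(a)] At a local maximum of $u(x,t)-u(y,t)-\varphi(x,y,t)$, we have $\varphi_t\le F(X)-F(Y)+\varrho$.
\item[(b)] At a local maximum of $u(x,s)-u(y,t)-\varphi(x,s,y,t)$, we have $\varphi_s\le F(X)+\varrho$ and $\varphi_t\le-F(Y)+\varrho$.
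\end{itemize}
\end{lemma}

The third result is \cite[Theorem 1.1]{Wa}, applied to the operator $F(A_0+\cdot)-F(A_0)$ and followed by Schauder estimates.

\begin{lemma}\label{small}
Let $P=\frac12\langle A_0x,x\rangle+F(A_0)t$. There is $\mu=\mu(n,A_0)>0$ such that every solution of \eqref{flow} with $|u-P|\le\mu$ in $Q_1$ is smooth near the origin.
\end{lemma}

\subsection{A two-point phase inequality}

\begin{lemma}\label{jump}
Let $B,X,Y$ be symmetric matrices with $B$ invertible, and suppose that
\begin{equation}\label{XY}
\langle X\xi,\xi\rangle-\langle Y\eta,\eta\rangle\le\langle B(\xi-\eta),\xi-\eta\rangle\qquad\text{for all }\xi,\eta\in\re^n.
\end{equation}
\begin{itemize}
\item[(a)] If $B$ has a negative eigenvalue, then $F(X)\le F(Y)-\pi+n\|B^{-1}\|$.
\item[(b)] If $B>0$ and $X\ge I$, then $F(X)\le F(Y)-\frac12\tr B^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking $\xi=\eta$ gives $X\le Y$, and taking $\xi=0$ gives $Y+B\ge0$. Adding a small positive multiple of $I$ to $Y$ preserves \eqref{XY}. So we may assume that $Y+B>0$ and that $Y$ is invertible. Put
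\[
Z=B-B(Y+B)^{-1}B=B(Y+B)^{-1}Y,\qquad\text{so that}\quad Z^{-1}=Y^{-1}+B^{-1}.
\]
With $\eta'=\eta-(Y+B)^{-1}B\xi$, completing the square gives
\[
\langle Y\eta,\eta\rangle+\langle B(\xi-\eta),\xi-\eta\rangle=\langle(Y+B)\eta',\eta'\rangle+\langle Z\xi,\xi\rangle .
\]
Choosing $\eta'=0$ shows that $X\le Z$. Let $\ind$ denote the number of negative eigenvalues. Sylvester's law of inertia on $\re^{2n}$ gives $\ind Z=\ind Y+\ind B$. Every invertible $A$ satisfies $F(A)=n\frac\pi2-\pi\ind A-F(A^{-1})$. Therefore
\begin{equation}\label{exact}
F(X)\le F(Z)=F(Y)-\pi\ind B-\big[F(Y^{-1}+B^{-1})-F(Y^{-1})\big].
\end{equation}
Part (a) follows from \eqref{dF}. In part (b) we have $0<Y^{-1}\le Z^{-1}\le I$. By \eqref{dF}, the bracket in \eqref{exact} is then at least $\frac12\tr B^{-1}$.
\end{proof}

\section{Proof of the Gradient and Phase Estimates}\label{sec-grad}

\begin{proof}[Proof of Theorem \ref{grad}(a)]
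Let $\kappa=1/(2n+1)$, and choose $d\in(0,\frac14]$ with $\omega(d)\le\kappa/4$ and $nd^2\le\kappa$. Set $\psi(r)=\kappa(3r/d-r^2/d^2)$. On $(0,d]$ we have
\[
\psi>0,\qquad \psi'(r)/r\ge\kappa/d^2,\qquad\psi''=-2\kappa/d^2 .
\]
Fix $(x_0,t_0)\in Q_1$, and consider
\[
\Phi=u(x,t)-u(y,t)-\psi(|x-y|)-\kappa|y-x_0|^2-\kappa(t-t_0)^2
\]
on the set where $|x-y|\le d$, $|y-x_0|\le\frac12$, and $|t-t_0|\le\frac12$. By the choice of $d$, we have $\Phi\le0$ on the boundary of this set. Also $\Phi\le0$ when $x=y$.

Suppose $\Phi$ has a positive maximum, and let $B$ be the Hessian of $\psi(|\cdot|)$ at the corresponding $x-y\ne0$. Then $B$ has a negative eigenvalue and $\|B^{-1}\|\le d^2/\kappa$. Take $X,Y$ from Lemma \ref{sums}(a). The pair $X$, $Y+2\kappa I$ satisfies \eqref{XY}, so Lemma \ref{jump}(a) gives
\[
-\kappa\le2\kappa(t-t_0)\le F(X)-F(Y)+\varrho\le-\pi+nd^2/\kappa+2n\kappa+\varrho .
\]
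Thus $\pi\le2+\varrho$, which is false for small $\varrho$. Hence $\Phi\le0$. Taking $(y,t)=(x_0,t_0)$, we find $u(x,t_0)-u(x_0,t_0)\le|x-x_0|/d$ whenever $|x-x_0|\le d$. So $|Du|\le1/d$ in $Q_1$.
\end{proof}

For part (b), we bound $u_t+\ep e^{\Lambda t}|Du|^m/m$ from above. This quantity involves both $u_t$ and $Du$, so the time variable is doubled as well.

\begin{proof}[Proof of Theorem \ref{grad}(b)]
By symmetry it suffices to bound $u_t$ from above at a point of $Q_1$ where $u$ is differentiable. Translate this point to the origin and add $(M+1)x_1$ to $u$. With $R=2M+1$, the function $u$ is now $R$-Lipschitz in $x$. Moreover, if a $C^1$ function touches a time slice of $u$ from above, then its gradient $p$ at the contact point satisfies
\begin{equation}\label{prange}
1\le|p|\le R .
\end{equation}
Define
\[
m=1+2R\big(1+R\log2R\big),\quad q=\frac m{m-1},\quad\Lambda=m\log2R,\quad C_0=e^\Lambda R^m,
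\]
and
\[
b(t)=e^{-\Lambda(q-1)t},\qquad\chi(y)=\frac1{2m}+4C_0|y|^2 .
\]
Let $\ep>0$ be small, depending only on $n$ and $M$, and let $\gamma>0$ be arbitrary. For $|x|\le1$, $|y|\le\frac12$, and $-1\le t<s<1$, write
\[
h=s-t,\qquad\xi=\frac{x-y}{\ep h},\qquad
\varphi=\frac{n\pi}2h+\ep h\Big(\chi(y)+b(t)\frac{|\xi|^q}q\Big)+\frac\gamma{1-s}.
\]
We claim that $\Phi:=u(x,s)-u(y,t)-\varphi\le0$.

Suppose not. The Lipschitz bounds and Young's inequality give
\[
\Phi+\frac\gamma{1-s}\le\ep h\Big(R|\xi|-b(t)\frac{|\xi|^q}q-\chi(y)\Big)\le\ep h\Big(\frac{e^{\Lambda t}R^m}m-\chi(y)\Big).
\]
The right side is nonpositive if $t=-1$ or $|y|=\frac12$, and it is always at most $\ep hC_0$. Where $\Phi>0$, the first inequality gives $|\xi|\le2^mC_0$, so $|x-y|<\frac14$ for small $\ep$. It follows that $\Phi$ attains a positive maximum at an interior point.

At that point, $p=D_x\varphi=b|\xi|^{q-2}\xi$ satisfies \eqref{prange}. In particular $\xi\ne0$, so $\varphi$ is smooth nearby, and
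\begin{equation}\label{xi}
|\xi|=e^{\Lambda t}|p|^{m-1}\ge e^{-\Lambda},\qquad b|\xi|^q=|p||\xi|\le C_0 .
\end{equation}
Differentiating, and using $(q-1)/q=1/m$, we obtain
\begin{equation}\label{times}
\varphi_s\ge\frac{n\pi}2-\ep C_0,\qquad
\varphi_s+\varphi_t\ge-\ep h\frac\Lambda m|p||\xi|\ge-\ep h|\xi|\,R\log2R .
\end{equation}
The matrix $B=D^2_x\varphi$ is positive definite, and its eigenvalue in the direction $\xi$ is $(q-1)b|\xi|^{q-2}/(\ep h)$. Hence
\begin{equation}\label{gain}
\tfrac12\tr B^{-1}\ge\ep h\frac{(m-1)|\xi|}{2|p|}\ge\ep h|\xi|\big(1+R\log2R\big).
\end{equation}

Take $X,Y$ from Lemma \ref{sums}(b), with $\varrho\le\ep C_0$. The matrices $X$ and $Y'=Y+8C_0\ep hI$ satisfy \eqref{XY}. By \eqref{times} we have $F(X)\ge\frac{n\pi}2-2\ep C_0$, and so $Y'\ge X\ge\cot(2\ep C_0)I$. For small $\ep$ this gives $X\ge I$ and $Y\ge I/(4\ep C_0)$. By \eqref{dF},
\[
F(Y')-F(Y)\le8nC_0\ep h\,(4\ep C_0)^2 .
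\]
Lemmas \ref{sums}(b) and \ref{jump}(b) now yield
\[
\varphi_s+\varphi_t\le-\tfrac12\tr B^{-1}+128nC_0^3\ep^3h+2\varrho .
\]
Let $\varrho\to0$ and use \eqref{xi}, \eqref{times}, and \eqref{gain}. We obtain $e^{-\Lambda}\le128nC_0^3\ep^2$, which is false for small $\ep$. This proves the claim.

Now let $\gamma\to0$. Take $(y,t)=(0,0)$ and $(x,s)=(\ep h\xi,h)$, where $\xi$ is the unit vector in the direction of $Du(0,0)$. Divide by $h$ and let $h\to0$. Since $|Du(0,0)|\ge1$, we get
\[
u_t(0,0)+\ep\le\frac{n\pi}2+\frac\ep{2m}+\frac\ep q .
\]
This is the assertion, with $\delta=\ep/(2m)$.
\end{proof}

\section{Singular Lipschitz Viscosity Solutions}\label{sec-ex}

The following examples are self-similar counterparts of the solutions of Mooney--Savin \cite{MS}. They resemble the shocks that occur in conservation laws with saturating diffusion \cite{KR}.

\begin{proposition}
In each of the cases {\rm(i)--(iii)}, there is a solution of \eqref{shr} with $s_2=\frac12$ whose gradient jumps across a hypersurface.
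\end{proposition}

\begin{proof}
Write $x=(x',x'')\in\re^2\times\re^{n-2}$ and $r=|x'|$. For $k\in\re$, set $s_1=(n-2)\arctan k$ and $U=W(r)+\frac k2|x''|^2$. Equation \eqref{shr} becomes
\[
\arctan W''=G(r,W,W'),\qquad G(r,W,p)=\frac{rp}2-W-\arctan\frac pr .
\]
Let $p_-<-1$ be the negative root of $\arctan p=p/2$. The function $p\mapsto G(1,-\frac\pi2,p)$ equals $\frac\pi2$ at $p_-$ and at $0$, and exceeds $\frac\pi2$ between them. Its derivative is positive at $p_-$ and negative at $0$. Solve
\[
\frac{dr}{dp}=\cot G,\qquad\frac{dW}{dp}=p\cot G
\]
with initial value $(r,W)=(1,-\frac\pi2)$, once forward from $p=0$ and once backward from $p=p_-$. Along both solutions, $0<G<\frac\pi2$ for $p$ near but not equal to its starting value. We obtain a Lipschitz function $W$ near $r=1$ which solves the equation classically for $r\ne1$ and has $W'(1^-)=p_-<0=W'(1^+)$.

No $C^2$ function touches $U$ from above on $\{r=1\}$. Suppose $\varphi$ touches $U$ from below there. Its radial derivative $p$ lies in $[p_-,0]$. The restriction of $D^2\varphi$ to the tangent space of the cylinder $\{r=1\}$ is at most $\diag(p,k,\dots,k)$. By interlacing of eigenvalues,
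\[
F(D^2\varphi)<\frac\pi2+\arctan p+s_1\le\frac\pi2+\frac p2+s_1=s_1+\tfrac12(x\cdot D\varphi-2U).
\]
So $U$ is a solution. Near $\{r=1\}$ we have $\theta_0\le\Theta-s_1\le\frac{2\pi}3$, for some $\theta_0>0$ independent of $k$. Take $k=-1$ in case (ii), and $k$ large in case (iii).
\end{proof}

\section{Proof of the Hessian Estimates}\label{sec-hess}

We start with the pointwise inequality. Put $\Theta_*=\pi-\delta$ if $n=2$, where $0<\delta\le\frac\pi2$, and $\Theta_*=\frac\pi2$ if $n=3$.

\begin{lemma}\label{alg}
Let $n\in\{2,3\}$ and $L>0$. There are positive constants $a,c,C$, depending only on $\Theta_*$ and $L$, with the following property. Suppose that $\tau\in\re$ and a symmetric matrix $A$ satisfy one of the conditions
\begin{align}
&\tau=\tr A\quad\text{and}\quad|\tau|\le L,\label{free}\\
&\tau\text{ lies between }F(A)\text{ and }\tr A,\quad\text{and}\quad|\tau|\le\Theta_* .\label{contact}
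\end{align}
Then $N:=\tau\tr A-a\,\sigma_2(A)\ge c|A|-C$. If $n=2$, then also $N\ge c|\det A|-C$.
\end{lemma}

\begin{proof}
Under \eqref{free} we have $N\ge\frac a2(|A|^2-L^2)$, which suffices for any $a>0$.

Assume \eqref{contact}. The quantity $N$ is unchanged by $(\tau,A)\mapsto(-\tau,-A)$, so we may suppose that
\[
F(A)\le\tau\le\tr A .
\]
Then $\tr A\ge-\Theta_*$, so $|A|\le C(1+\max\{\lambda_1,0\})$. It is therefore enough to consider $\lambda_1\ge3$.

Let $n=2$. If $\tau<0$, then $F(A)<0$ and hence $\tr A<0$. So $\tau\tr A\ge0$ in all cases. If $\lambda_2\le-1$, it follows that $N\ge a\lambda_1|\lambda_2|$, which gives both conclusions. If $\lambda_2>-1$, then $\tau\ge\arctan3-\frac\pi4>\frac\pi8$. Also $2\arctan\lambda_2\le F(A)\le\pi-\delta$, so $|\lambda_2|\le K:=\cot\frac\delta2$. With $a=\pi/(16K)$ we get
\[
N\ge\frac\pi8(\lambda_1-1)-aK\lambda_1\ge\frac\pi{16}\lambda_1-1,\qquad|\det A|\le K\lambda_1 .
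\]

Let $n=3$. Put $a=24$ and $s=\lambda_2+\lambda_3$. Then $s\ge-\lambda_1-\frac\pi2\ge-2\lambda_1$ and $|\tr A|\le3\lambda_1$. If $s\le-\frac12$, then
\[
\sigma_2(A)\le\lambda_1s+\frac{s^2}4\le\frac{\lambda_1s}2\le-\frac{\lambda_1}4,
\qquad\text{so}\quad N\ge\Big(6-\frac{3\pi}2\Big)\lambda_1 .
\]
If $s>-\frac12$, then $\arctan\lambda_2+\arctan\lambda_3\ge-\frac12$, because $\arctan$ is odd, increasing, and $1$-Lipschitz. Hence $\frac12\le F(A)\le\tau\le\frac\pi2$, and \eqref{cos} gives $\sigma_2(A)\le1$. Thus $N\ge\frac12(\lambda_1-\frac12)-24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hess}]
Steps 1--3 concern cases (i) and (ii). In both, $|\Theta|\le\Theta_*$ in $Q_2$. For $n=2$ this is Theorem \ref{grad}(b) after rescaling, with $\delta=\delta(M)$.

\medskip
\noindent\textit{Step 1. The obstacle problem.} Normalize $u(0,0)=0$. Multiply $u$ by a cutoff function that equals $1$ on $Q_2$ and is supported in $Q_3$, and extend the product periodically in $x$. This gives a function $v$ on $\mathbb T\times\re$, where $\mathbb T=\re^n/8\mathbb Z^n$. It is $L$-Lipschitz in $(x,t)$ with $L=C(1+M)$. For small $\ep>0$, define
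\begin{align*}
\psi^-(x,t)&=\sup_{y\in\re^n}\Big\{v(y,t)-\frac{|x-y|^2}{2\ep}\Big\}-L^2\ep,\\
\psi^+(x,t)&=\inf_{y\in\re^n}\Big\{v(y,t)+\frac{|x-y|^2}{2\ep}\Big\}+L^2\ep .
\end{align*}
These functions are $L$-Lipschitz, and the extrema are attained at points with $|y-x|\le2L\ep$. Moreover,
\[
v-L^2\ep\le\psi^-<v<\psi^+\le v+L^2\ep,\qquad D^2\psi^-\ge-I/\ep,\qquad D^2\psi^+\le I/\ep .
\]

We solve the double obstacle problem by the usual penalization. Let $w_k$ be the classical solution of
\begin{equation}\label{pen}
\pd_tw_k-\Delta w_k=k(\psi^--w_k)_+-k(w_k-\psi^+)_+\quad\text{on }\mathbb T\times\re
\end{equation}
that vanishes for $t\le-9$. It exists because the right side is Lipschitz in $(x,t,w_k)$. For any $e\in\re^{n+1}$, the function $w_k(\cdot+e)-L|e|$ is a subsolution of \eqref{pen}, and it lies below $w_k$ at very negative times. By comparison, $w_k$ is $L$-Lipschitz.

At a positive maximum of $\psi^--w_k$ over $\mathbb T\times[-10,10]$, we have $\pd_tw_k\le L$ and $D^2w_k\ge-I/\ep$. Hence $k(\psi^--w_k)_+\le L+n/\ep$ on this set. The same bound holds for $k(w_k-\psi^+)_+$. By the $L^p$ estimates for the heat equation \cite[Chapter VII]{Lie}, $D^2w_k$ is bounded in $L^p$ for every $p<\infty$, uniformly in $k$. A subsequence converges uniformly to an $L$-Lipschitz function $w$ with $D^2w\in L^p$ for all $p<\infty$. It satisfies $\psi^-\le w\le\psi^+$ and
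\begin{equation}\label{obst}
w_t\ge\Delta w\ \text{ a.e. in }\{w<\psi^+\},\qquad w_t\le\Delta w\ \text{ a.e. in }\{w>\psi^-\}.
\end{equation}

\medskip
\noindent\textit{Step 2. The contact sets.} We claim that $(\tau,A)=(w_t,D^2w)$ satisfies \eqref{free} or \eqref{contact} almost everywhere in $Q_{3/2}$. Where $\psi^-<w<\psi^+$, condition \eqref{free} follows from \eqref{obst}.

A function with $w_t,D^2w\in L^p$ for some $p>(n+2)/2$ has a second order parabolic Taylor expansion at almost every point, with its weak derivatives as coefficients \cite[Appendix]{CFKS}. Let $(x,t)\in Q_{3/2}$ be such a point with $w=\psi^-$. Then $(w_t,Dw,D^2w)$ is a superjet of $\psi^-$ at $(x,t)$. Let $y$ attain the supremum that defines $\psi^-(x,t)$. For small $\ep$ we have $(y,t)\in Q_2$, and for small $(z,h)$,
\[
u(y+z,t+h)-u(y,t)\le\psi^-(x+z,t+h)-\psi^-(x,t).
\]
So the same triple is a superjet of $u$ at $(y,t)$. Together with \eqref{obst}, this gives
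\[
\Delta w\le w_t\le F(D^2w),\qquad|w_t|\le\Theta_*\qquad\text{a.e. in }Q_{3/2}\cap\{w=\psi^-\}.
\]
In the same way, $F(D^2w)\le w_t\le\Delta w$ and $|w_t|\le\Theta_*$ almost everywhere in $Q_{3/2}\cap\{w=\psi^+\}$. The claim follows.

\medskip
\noindent\textit{Step 3. Integration.} Fix $\zeta\in C_0^\infty(Q_{3/2})$ with $\zeta\ge0$ and $\zeta=1$ on $Q_1$. The identities
\begin{align*}
\iint\zeta\,w_t\Delta w&=\iint\Big(\tfrac12\zeta_t|Dw|^2-w_t\,Dw\cdot D\zeta\Big),\\
\iint\zeta\,\sigma_2(D^2w)&=\frac12\iint\Big(\langle D^2\zeta\,Dw,Dw\rangle-\Delta\zeta\,|Dw|^2\Big)
\end{align*}
hold for smooth functions, and hence for $w$ by mollification. Both right sides are at most $CL^2$ in absolute value. Step 2 and Lemma \ref{alg} give
\begin{equation}\label{wbound}
\iint_{Q_1}|D^2w|\le C(M),\qquad\text{and}\qquad\iint_{Q_1}|\det D^2w|\le C(M)\ \text{ if }n=2 .
\end{equation}
The constant does not depend on $\ep$, and $w\to u$ uniformly in $Q_2$ as $\ep\to0$. Hence $|D^2u|(Q_1)\le C(M)$.

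For $0\le\phi\in C_0^\infty(Q_1)$ and two approximations $w,w'$, integration by parts and \eqref{wbound} give
\[
\iint\phi\,|Dw-Dw'|^2\le C(M,\phi)\|w-w'\|_{L^\infty}.
\]
So $Dw\to Du$ in $L^2_{loc}(Q_1)$. For $n=2$ it follows that $\det D^2w\to\Det D^2u$ as distributions, and \eqref{wbound} gives the bound on $\Det D^2u$.

\medskip
\noindent\textit{Step 4. Case (iii).} If $n\ge3$ and $F(A)\ge(n-2)\frac\pi2$, then $\tr A\ge\lambda_1=\|A\|$ by Lemma \ref{wy}. By \eqref{slices}, each time slice of $u$ is therefore a viscosity subsolution of $2\Delta u\pm u_{ee}\ge0$, for every unit vector $e$. These operators are uniformly elliptic with constant coefficients, so the inequalities hold in the sense of distributions. Hence $D^2u(\cdot,t)$ is a measure and $|D^2u(\cdot,t)|\le C(n)\Delta u(\cdot,t)$. Testing with a cutoff function gives $|D^2u(\cdot,t)|(B_1)\le C(n)M$. Integration in $t$ completes the proof.
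\end{proof}

\section{Partial Regularity}\label{sec-reg}

A measure bound on the Hessian gives quadratic approximation in $L^1$ at almost every point. Lemma \ref{small} requires uniform approximation, so we must rule out thin spikes.

We use the following form of Fubini's theorem. If $f(x,s)$ is continuous on an open product set $O\times J$ and $D_x^2f$ is a measure, then
\begin{equation}\label{fub}
\int_J|D^2_xf(\cdot,s)|(O)\,ds\le|D_x^2f|(O\times J).
\end{equation}
This follows from mollification, lower semicontinuity of total variation, and Fatou's lemma.

\begin{lemma}\label{spike}
Let $A_0$ be a symmetric matrix, and let $f_j\in C(B_4)$ satisfy
\[
\eta_j:=\|f_j\|_{L^1(B_4)}+|D^2f_j|(B_4)\to0 .
\]
Assume that $n=2$, or that $n=3$ and $|F(A_0+D^2f_j)|\le\frac\pi2$, or that $n\ge3$ and $F(A_0+D^2f_j)\ge(n-2)\frac\pi2$, where the inequalities hold in the viscosity sense. Then $f_j\to0$ uniformly in $B_1$.
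\end{lemma}

\begin{proof}
For continuous $f$ on the square $S=(-2,2)^2$, the planar embedding $W^{2,1}\subset L^\infty$ and mollification give
\begin{equation}\label{planar}
\sup_{[-3/2,3/2]^2}|f|\le C\big(\|f\|_{L^1(S)}+|D^2f|(S)\big).
\end{equation}
This settles the first case.

In the second case, fix $0<d<\frac18$. We apply \eqref{fub} and \eqref{planar} to the slices of the cube $(-2,2)^3\subset B_4$. For each $i$, every subinterval of $(-2,2)$ of length $d$ contains a value $s$ such that
\[
|f_j|\le C\eta_j/d\quad\text{on }\{x_i=s\}\cap[-\tfrac32,\tfrac32]^3 .
\]
Hence $B_1$ is covered by boxes with sides at most $2d$, on whose faces this bound holds. Put $K=\frac12(1+\|A_0\|)$, and let $x_*$ be the center of one of the boxes. Since $F(A_0-2KI)\le-\frac{3\pi}4$, the function $f_j+K|x-x_*|^2$ has no local maximum. Likewise, $f_j-K|x-x_*|^2$ has no local minimum. Thus $|f_j|\le C\eta_j/d+3Kd^2$ in $B_1$. Let $j\to\infty$, and then $d\to0$.

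In the third case, we use the barrier argument of Trudinger--Wang \cite{TW}. The functions $g_j=f_j+\frac12\langle A_0x,x\rangle$ are subharmonic and bounded in $L^1(B_4)$. So $g_j<K$ in $\overline B_3$ for some $K$ independent of $j$. For $c>0$ and $z\ne0$, the Hessian of $c|z|^{1/4}$ has eigenvalues equal to a positive multiple of $(1,\dots,1,-\frac34)$. These violate Lemma \ref{wy} when $n\ge3$. Comparison in the punctured unit ball about $x\in B_2$ therefore gives
\[
g_j(y)-g_j(x)\le(K-g_j(x))\,|y-x|^{1/4}\qquad\text{for }|y-x|\le1 .
\]
For $|y-x|\le\frac1{16}$ this implies $K-g_j(x)\le2(K-g_j(y))$. Averaging in $y$ bounds $K-g_j(x)$ uniformly. So the $g_j$ are equicontinuous in $B_2$, and the $L^1$ convergence of $f_j$ is uniform in $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{grad}(a) and \ref{hess}, $D^2u$ is a Radon measure in $\Omega$. Write $D^2u=A\,dx\,dt+\mu_s$, where $\mu_s$ is singular. The translates of the cylinders $Q_r$ are the balls of a metric for which Lebesgue measure is doubling. So almost every point of $\Omega$, once moved to the origin, admits $A_0$ and $\tau_0$ such that
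\begin{equation}\label{leb}
|\mu_s|(Q_r)+\iint_{Q_r}\big(|A-A_0|+|u_t-\tau_0|\big)=o(r^{n+2})\quad\text{as }r\to0 .
\end{equation}
It suffices to show that $u$ is smooth near each such point.

Let $P=\frac12\langle A_0x,x\rangle+\tau_0t$, and let $\Pi$ be the $L^2(B_4)$ projection onto affine functions. Define
\[
v_r(x,t)=r^{-2}u(rx,r^2t)-P(x,t)-\ell_r(x),
\]
where the affine function $\ell_r$ is chosen so that $\Pi v_r(\cdot,0)=0$. Then $v_r+P$ solves \eqref{flow}, has the same phase bounds as $u$, and $|\pd_tv_r|\le n\pi$. By \eqref{leb},
\[
|D^2v_r|(Q_4)+\|\pd_tv_r\|_{L^1(Q_4)}\to0 .
\]
The Poincar\'e inequality and \eqref{fub} give $\|v_r-\Pi v_r\|_{L^1(Q_4)}\to0$. Since $\pd_t\Pi v_r=\Pi\pd_tv_r$, we also have $\|\Pi v_r\|_{L^1(Q_4)}\to0$. Consequently
\begin{equation}\label{avg}
\int_{-16}^{16}\Big(\|v_r(\cdot,t)\|_{L^1(B_4)}+|D^2v_r(\cdot,t)|(B_4)\Big)\,dt\to0 .
\end{equation}

Take any $r_j\to0$ and $t_j\in(-1,1)$. By \eqref{avg}, there are times $t_j'$ with $|t_j'-t_j|\to0$ at which the integrand for $v_{r_j}$ tends to zero. By \eqref{slices}, Lemma \ref{spike} applies to $f_j=v_{r_j}(\cdot,t'_j)$. The Lipschitz bound in time then shows that $v_{r_j}(\cdot,t_j)\to0$ uniformly in $B_1$. The sequences were arbitrary, so $v_r\to0$ uniformly in $Q_1$.

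As a uniform limit of solutions, $P$ is a solution, which means that $\tau_0=F(A_0)$. For small $r$, Lemma \ref{small} shows that $v_r+P$ is smooth near the origin. Hence so is $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cauchy}]
By \cite{CP}, a continuous subsolution and a continuous supersolution of \eqref{flow} on $\re^n\times[0,\infty)$ that are ordered at $t=0$ remain ordered. No growth condition is needed. If $F(D^2u_0)\ge\alpha$, then $u_0+\alpha t$ is a subsolution, so $u(\cdot,h)\ge u_0+\alpha h$ for $h>0$. A second comparison gives $u(\cdot,t+h)\ge u(\cdot,t)+\alpha h$, that is, $\Theta\ge\alpha$. Upper bounds are preserved in the same way, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{solitons}]
Let $u$ be the function associated with $U$ in the Introduction. It is smooth along each curve $x=\rho(t)x_0$ in the case of \eqref{shr}, and along each curve $x=x_0-t\gamma_3$ in the case of \eqref{tran}. A jet $(\tau,p,A)$ of $u$ restricts to a jet of $U$ with Hessian $A$. Differentiating along the curve shows that $\tau$ equals the right-hand side of the equation for $U$, evaluated on that jet. So $u$ solves \eqref{flow}.

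By Theorem \ref{grad}(a), $U$ is locally Lipschitz, and the phase of $u$ is given almost everywhere by the right-hand side. The singular set of $u$ is the union of the curves through the singular points of $U$. Theorem \ref{main} and Fubini's theorem finish the proof.
\end{proof}

\subsection{Discussion: the remaining phases}
Theorem \ref{main} leaves open the general subcritical case for $n\ge4$, and flows in $\mathbb C^3$ whose phase crosses $\pm\frac\pi2$. The critical phase is the exact limit of Lemma \ref{alg} in dimension three. Indeed, take $A=\diag(k,k,-k/4)$ and $\tau=F(A)$. As $k\to\infty$, we have $\tau\to\frac\pi2$ from above and $\sigma_2(A)=k^2/2$, so $N\to-\infty$ for every $a>0$. We also do not know whether every time slice of $\Sigma$ is null, or whether $\Sigma$ always has codimension at least one, as it does in Section \ref{sec-ex}.

\begin{thebibliography}{BSWY}

\bibitem[BSWY]{BSWY} A.~Bhattacharya, R.~Shankar, J.~Wall, and D.~Yepez, \emph{Singularities of the Lagrangian mean curvature flow at the critical Lagrangian phase}, arXiv:2510.22741.

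\bibitem[BW1]{BW1} A.~Bhattacharya and J.~Wall, \emph{Hessian estimates for shrinkers, expanders, translators, and rotators of the Lagrangian mean curvature flow}, arXiv:2403.07235.

\bibitem[BW2]{BW2} A.~Bhattacharya and J.~Wall, \emph{A priori estimates for singularities of the Lagrangian mean curvature flow with supercritical phase}, arXiv:2407.12756.

\bibitem[Br]{Br} K.~Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem[CCH]{CCH} A.~Chau, J.~Chen, and W.~He, \emph{Lagrangian mean curvature flow for entire Lipschitz graphs}, Calc. Var. Partial Differential Equations \textbf{44} (2012).

\bibitem[CCY]{CCY} A.~Chau, J.~Chen, and Y.~Yuan, \emph{Lagrangian mean curvature flow for entire Lipschitz graphs II}, Math. Ann. \textbf{357} (2013).

\bibitem[CP]{CP} J.~Chen and C.~Pang, \emph{Uniqueness of viscosity solutions of a geometric fully nonlinear parabolic equation}, arXiv:0905.3868; C. R. Math. Acad. Sci. Paris \textbf{347} (2009).

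\bibitem[CFKS]{CFKS} M.~G.~Crandall, K.~Fok, M.~Kocan, and A.~\'Swi\c{e}ch, \emph{Remarks on nonlinear uniformly parabolic equations}, Indiana Univ. Math. J. \textbf{47} (1998).

\bibitem[CIL]{CIL} M.~G.~Crandall, H.~Ishii, and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992).

\bibitem[Fan]{Fan} Z.~Fan, \emph{Geometric regularity for semi-convex viscosity solutions to the special Lagrangian equation}, arXiv:2609.07458.

\bibitem[FLW]{FLW} Z.~Fan, C.~Li, and Z.~Wang, \emph{Failure of interior H\"older and gradient estimates for the subcritical special Lagrangian equation}, arXiv:2609.01531.

\bibitem[HL]{HL} R.~Harvey and H.~B.~Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982).

\bibitem[IL]{IL} H.~Ishii and P.-L.~Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990).

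\bibitem[KR]{KR} A.~Kurganov and P.~Rosenau, \emph{Effects of a saturating dissipation in Burgers-type equations}, Comm. Pure Appl. Math. \textbf{50} (1997).

\bibitem[LW]{LW} C.~Li and W.~Wei, \emph{Sharp small-height estimates for subcritical special Lagrangian equations in dimension three}, arXiv:2610.01986.

\bibitem[Lie]{Lie} G.~M.~Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem[MS]{MS} C.~Mooney and O.~Savin, \emph{Non $C^1$ solutions to the special Lagrangian equation}, Duke Math. J. \textbf{173} (2024).

\bibitem[NV]{NV} N.~Nadirashvili and S.~Vl\u{a}du\c{t}, \emph{Singular solution to special Lagrangian equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010).

\bibitem[Ne]{Ne} A.~Neves, \emph{Finite time singularities for Lagrangian mean curvature flow}, Ann. of Math. \textbf{177} (2013).

\bibitem[NY]{NY} T.~A.~Nguyen and Y.~Yuan, \emph{A priori estimates for Lagrangian mean curvature flows}, Int. Math. Res. Not. (2011).

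\bibitem[Sa]{Sa} O.~Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007).

\bibitem[SY]{SY} R.~Shankar and Y.~Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension four}, Ann. of Math. \textbf{201} (2025).

\bibitem[SW]{SW} K.~Smoczyk and M.-T.~Wang, \emph{Mean curvature flows of Lagrangian submanifolds with convex potentials}, J. Differential Geom. \textbf{62} (2002).

\bibitem[TW]{TW} N.~S.~Trudinger and X.-J.~Wang, \emph{Hessian measures I}, Topol. Methods Nonlinear Anal. \textbf{10} (1997).

\bibitem[WdY]{WdY} D.~Wang and Y.~Yuan, \emph{Singular solutions to special Lagrangian equations with subcritical phases and minimal surface systems}, Amer. J. Math. \textbf{135} (2013).

\bibitem[WaY]{WaY} D.~Wang and Y.~Yuan, \emph{Hessian estimates for special Lagrangian equations with critical and supercritical phases in general dimensions}, Amer. J. Math. \textbf{136} (2014).

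\bibitem[Wa]{Wa} Y.~Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. \textbf{62} (2013); arXiv:1111.5888.

\bibitem[WY]{WY} M.~Warren and Y.~Yuan, \emph{Hessian and gradient estimates for three dimensional special Lagrangian equations with large phase}, Amer. J. Math. \textbf{132} (2010).

\bibitem[Y]{Y06} Y.~Yuan, \emph{Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. \textbf{134} (2006).

\end{thebibliography}

\end{document}
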